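\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{assumptions}[Thm]{Assumptions}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\spz}{\rightsquigarrow}

\title{Numerical characterization of singular Fano varieties of large index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be a normal $\QQ$-Gorenstein Fano variety of dimension $n$ whose singular locus has dimension at most $s$, and let $\lambda$ be the least anticanonical degree of a rational curve on $X$. We prove that if $\lambda>(n+s)/2+1$, then $X$ is Gorenstein and terminal, has index $\lambda$, and contains a line in its smooth locus. The bound is sharp for all $0\le s\le n-2$. For isolated singularities it reads $\lambda>n/2+1$, and for $s=n-2$ the theorem is the numerical characterization of $\PP^n$.
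\end{abstract}
\maketitle

\section{Introduction}
All varieties are complex. By a \emph{Fano variety} we mean a normal projective variety $X$ such that $-K_X$ is $\QQ$-Cartier and ample. The \emph{degree} of a curve $C$ is $-K_X\cdot C$, and $\lambda(X)$ is the least degree of a rational curve on $X$. The \emph{length} $\ell(R)$ of an extremal ray $R$ is the least degree of a rational curve in $R$. Our starting point is the following theorem of Chen and Tseng.

\begin{Thm}[\cite{ct}]\label{CT}
Suppose that $X$ is projective of dimension $n\ge3$, and that its singularities are isolated quotients of local complete intersections. If all curves in some extremal ray have degree at least $n+1$, then $X\cong\PP^n$.
\end{Thm}

The smooth case is due to Cho, Miyaoka and Shepherd-Barron \cite{cmsb}; see also Kebekus \cite{ke}. Chen \cite{ch} treated arbitrary quotient singularities. Recently Fujino, Jovinelly, Lehmann and Riedl \cite{fjlr} showed that a ray of length greater than $n$ characterizes $\PP^n$ in much greater generality, in particular for log canonical pairs. One step further down, smooth quadrics were characterized by Miyaoka \cite{mi} and by Dedieu and H\"oring \cite{dh}.

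Each of these results says that if all curves have large degree, then $-K_X$ is highly divisible. We prove this in a much wider range, with no assumption on the type of the singularities. Throughout, $n\ge2$ and $s$ is an integer with $0\le s\le n-2$.

\begin{Thm}\label{main}
Let $X$ be a Fano variety of dimension $n$ with $\dim X_{sing}\le s$. Assume that $\lambda=\lambda(X)$ satisfies
$$\lambda>\frac{n+s}{2}+1.$$
Then $X$ is Gorenstein and terminal, $\lambda$ is an integer not exceeding $n+1$, and $-K_X\sim\lambda H$ for an ample Cartier divisor $H$. Moreover, $X_{reg}$ contains a free rational curve $C$ with $H\cdot C=1$.
\end{Thm}

The bound is sharp for all $n$ and $s$. Indeed, let $X=\PP(1^{n-s},2^{s+1})$ be the cone with vertex $\PP^s$ over the second Veronese embedding of $\PP^{n-s-1}$, and let $H$ be its hyperplane class. Then $\lambda(X)=(n+s)/2+1$, and every curve in $X_{reg}$ has even $H$-degree. If $n-s$ is odd, $X$ is not even Gorenstein.

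With the Kobayashi--Ochiai theorem for singular varieties \cite[Theorem 3.1.6]{bs}, Theorem~\ref{main} gives the following. Item (1) is known by \cite{fjlr}.

\begin{Cor}
Let $X$ be a Fano variety of dimension $n$ with $\dim X_{sing}\le s$.
\begin{enumerate}
\item If $\lambda(X)>n$, then $X\cong\PP^n$.
\item If $s\le n-4$ and $n-1<\lambda(X)\le n$, then $X$ is a quadric.
\item If $s\le n-6$ and $n-2<\lambda(X)\le n-1$, then $X$ is a del Pezzo variety, that is, $-K_X\sim(n-1)H$ with $H$ Cartier.
\item If $s\le n-8$ and $n-3<\lambda(X)\le n-2$, then $X$ is a Mukai variety, that is, $-K_X\sim(n-2)H$ with $H$ Cartier.
\end{enumerate}
\end{Cor}

Here is the version for a single ray. Its case $s=0$ contains Theorem~\ref{CT}.

\begin{Thm}\label{ray}
Let $X$ be a normal $\QQ$-Gorenstein projective variety of dimension $n$ with $\dim X_{sing}\le s$. If $s>0$, assume that $X$ is log terminal. Let $R$ be a $K_X$-negative extremal ray with $\ell(R)>(n+s)/2+1$, and let $\varphi$ be its contraction. Then one of the following holds.
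\begin{enumerate}
\item $\varphi$ is birational and $\ell(R)\le n$.
\item A general fiber $F$ of $\varphi$ is a Gorenstein terminal Fano variety of positive dimension, and $-K_F\sim\lambda(F)H$ with $H$ Cartier and $\lambda(F)\ge\ell(R)$.
\end{enumerate}
If $\ell(R)>n$, then $X\cong\PP^n$.
\end{Thm}

Below the bound of Theorem~\ref{main}, the number $\lambda(X)$ need not be an integer. In a larger range it is still the fractional index of $X$.

\begin{Thm}\label{frac}
Let $X$ be a Fano variety of dimension $n$ with $\dim X_{sing}\le s$ and $\lambda=\lambda(X)>n/2+s/4+1$. Assume either that $\lambda>s+2$, or that $X$ is terminal and $\lambda>s+1$. Then $-K_X\sim_\QQ\lambda H$ for an ample Cartier divisor $H$.
\end{Thm}

Terminal varieties are smooth in codimension two. So Theorem~\ref{frac} applies, for instance, to every terminal Fano variety with $n\ge9$ and $\lambda(X)>n-2$. We have not been able to decide whether its conclusion holds for all $\lambda>n/2+1$, independently of $s$. It fails for $\PP^k\times\PP^{k+1}$, where $\lambda=(n+1)/2$.

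We now describe the strategy. We write a rational curve through a very general point as a vector of polynomials $P(t)$, as in the theory of quasi-maps \cite{fm}. Breaking off a curve at $t=0$ means imposing $P(0)=0$, which takes $n+1$ equations. The same count underlies the optimal bend-and-break theorem of \cite{jlr1}. If the curve passes through $X_{sing}$, then $s+2$ equations suffice, and breaking it there makes it meet $X_{sing}$ less. This replaces the twisted curves of \cite{ct}. Grothendieck's connectedness theorem then shows that all the curves broken off have the same degree, so that every degree is a multiple of $\lambda$.

We use two recent results in an essential way. One is the existence of large families of rational curves \cite{jlr2}. The other is the integral Hodge conjecture for one-cycles on rationally connected varieties \cite{hw}, which produces the divisor $H$.

In Section~\ref{limits} we study limits of free curves. In Section~\ref{smooth} we move curves off the singular locus. In Section~\ref{connected} we prove Theorems~\ref{main} and~\ref{frac}, and in the last section we prove Theorem~\ref{ray}.

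\section{Free curves and their limits}\label{limits}
The following assumptions are in force until the end of Section~\ref{connected}. They hold in Theorems~\ref{main} and~\ref{frac}.

\begin{assumptions}\label{assu}
$X$ is a Fano variety of dimension $n$ with $\dim X_{sing}\le s$ and $\lambda=\lambda(X)>2$. Either $\lambda>s+2$, or $X$ is terminal and $\lambda>s+1$.
\end{assumptions}

We need the optimal bound on lengths. Kawamata \cite{ka} proved it with $2d$ in place of $d+1$. The stated form is obtained by using \cite[Theorem 1.1]{jlr1} instead of the Miyaoka--Mori bound in his proof.

\begin{Thm}\label{length}
Let $R$ be a $K$-negative extremal ray on a log terminal projective variety. If all fibers of its contraction have dimension at most $d$, then $\ell(R)\le d+1$.
\end{Thm}

The next proof uses a relative minimal model, following the argument for threefolds in \cite{ct}.

\begin{Lem}\label{canonical}
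$X$ has canonical singularities.
\end{Lem}
\begin{proof}
By \cite{bchm} there is a projective birational morphism $h:V\to X$, an isomorphism over $X_{reg}$, with $V$ terminal and $\QQ$-factorial and $K_V$ $h$-nef. By the negativity lemma, $K_V+B=h^*K_X$ with $B\ge0$. Suppose that $B\neq0$.

The divisor $B=h^*K_X-K_V$ is nonpositive on $\overline{NE}(V)_{K_V\ge0}$ and positive on some curve. So there is a $K_V$-negative extremal ray $R$ with $B\cdot R>0$. Let $F$ be a positive-dimensional component of a fiber of its contraction. Since $K_V$ is $h$-nef, $h|_F$ is finite. The set $F\cap\operatorname{Supp}B$ is nonempty, has codimension at most one in $F$, and maps into $X_{sing}$. Hence $\dim F\le s+1$. Theorem~\ref{length} gives a rational curve $C$ in $R$ with
$$\lambda\le-h^*K_X\cdot C<-K_V\cdot C\le s+2.$$
As $X$ is not terminal, this contradicts Assumptions~\ref{assu}.
\end{proof}

Fix a log resolution $\mu:\tX\to X$ which is the blow-up of an ideal $\mathfrak a$ with zero set $X_{sing}$. Write $E=\bigcup E_i=\mu^{-1}(X_{sing})$ and
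$$K_{\tX}=\mu^*K_X+\sum a_iE_i,\qquad a_i\ge0.$$
The variety $\tX$ is rationally connected \cite{zh}, hence simply connected. Degrees of curves on $\tX$ are measured by $-\mu^*K_X$.

By \cite[II.3.11]{ko} there is a countable union $\Sigma\supset X_{sing}$ of proper closed subsets of $X$ such that all rational curves on $\tX$ through a point outside $\Sigma$ are free. Fix a very general point $x\notin\Sigma$. Every free rational curve on $\tX$ has a deformation through $x$.

A \emph{based map} is a morphism $g:\PP^1\to X$, possibly constant, with $g(\infty)=x$. It has a unique lift $\tilde g$ to $\tX$. Its \emph{defect} is
$$\df g=\sum a_i\deg\tilde g^*E_i\ge0.$$
A \emph{family} is an irreducible component $M$ of the smooth scheme $\operatorname{Mor}(\PP^1,\tX;\infty\mapsto x)$. We regard its points as based maps. Degree and defect are constant on $M$, and
\begin{equation}\label{dimM}
\dim M=\deg M-\df M.
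\end{equation}
Let $t$ be the coordinate on $\PP^1\setminus\{\infty\}$. Every family is invariant under affine changes of $t$.

\begin{Lem}\label{glue}
Let $M$ and $L$ be families with $\deg L>0$. There is a family $M+L$, whose curve class on $\tX$ is the sum of the classes of $M$ and $L$, with the following property. For all $g\in M$ and $q\in\CC$, there are $g_\nu\in M+L$ such that $\tilde g_\nu\to\tilde g$ locally uniformly on $\PP^1\setminus\{q\}$.
\end{Lem}
\begin{proof}
Consider triples $(g,q,\rho)$, where $g\in M$, $q\in\CC$, and $\rho:\PP^1\to\tX$ is a free curve in the class of $L$ with $\rho(\infty)=\tilde g(q)$. They form a scheme which is smooth over $M\times\CC$. It is nonempty, as one sees by taking $q$ near $\infty$. Choose a connected component. It dominates $M\times\CC$.

Each triple in this component gives a nodal curve with free components. This curve is unobstructed and can be smoothed, keeping the base point and the parametrization of the first component \cite[II.7.6]{ko}. By connectedness the smoothings lie in a single family. This proves the assertion for general $(g,q)$, and a diagonal argument gives it for all $(g,q)$.
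\end{proof}

Embed $X\subset\PP^N$ by a very ample divisor $-rK_X$, so that $x=[1:0:\dots:0]$. All degrees and defects lie in $\frac1r\ZZ$. A based map $g$ is given by a unique vector $P_g=(P_0,\dots,P_N)$ of coprime polynomials in $t$, where $P_0$ is monic of degree $r\deg g$ and the other $P_j$ have smaller degree. Let $\Pi_g$ be the monic polynomial generating $g^{-1}\mathfrak a\cdot\CC[t]$. Its degree is constant on each family.

For a family $M$, let $W(M)$ be the closure of $\{(P_g,\Pi_g):g\in M\}$ in the affine space of coefficients. It is irreducible of dimension $\dim M$. By continuity, for every $(P,\Pi)\in W(M)$ and $p\in\CC$, the vector $P(p)$ lies in the affine cone over $X$. If $\Pi(p)=0$, it lies in the cone over $X_{sing}$.

Write $P=QP_g$ with $Q$ monic and $g$ a based map. We call $g$ the \emph{main part} of $(P,\Pi)$ and the roots of $Q$ its \emph{base points}. The \emph{weight} at $p$ is $\frac1r\operatorname{ord}_pQ$. The weights add up to $\deg M-\deg g$. Each root of $\Pi$ is a base point or lies in $g^{-1}(X_{sing})$, so $P$ determines $\Pi$ up to finitely many choices. Thus $W(M)$ is a finite union of constructible sets $S(M',k)$, on which the main part lies in a family $M'$ and there are exactly $k$ nonzero base points, and
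\begin{equation}\label{strata}
\dim S(M',k)\le\dim M'+k.
\end{equation}
Finally, let $\Gamma\subset W(M)\times X$ be the closure of the graph of the rational map $(P,\Pi)\mapsto[P(0)]$.

\begin{Lem}\label{weights}
\hfill
\begin{enumerate}
\item Every base point has weight at least $\lambda$.
\item Suppose that the general point of an irreducible analytic subset of an open set of $W(M)$ has weight $u$ at $0$. Then each of its points has weight $u$, or at least $u+\lambda$, at $0$.
\item Let $\xi\in W(M)$ have main part $g$ and weight $u$ at $0$, with $0<u<2\lambda$. If $(\xi,y)\in\Gamma$, then $y$ and $g(0)$ lie on a rational curve of degree $u$.
\end{enumerate}
\end{Lem}
\begin{proof}
Choose a disc $\Delta\to\Gamma$ centered at $(\xi,y)$ whose other points come from $M$. Resolve the induced meromorphic map $\Delta\times\PP^1\dashrightarrow X$. Over each base point $p$ of $\xi$ the central fiber acquires a tree of rational curves. The degree of this tree, counted with multiplicities, is the weight at $p$. This gives (1). The image of the tree over $0$ is connected and contains $g(0)$ and $y$. If $u<2\lambda$, this image is a single rational curve of degree $u$. This gives (3).

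For (2), choose a disc centered at the given point whose other points are general. On the punctured disc write $P_\tau=t^{ru}Q_\tau P_{g_\tau}$. The roots of $Q_\tau$ are bounded, so $Q_\tau$ and $P_{g_\tau}$ have limits. Additional weight at $0$ comes from a root of $Q_\tau$ tending to $0$, or from a base point of $\lim P_{g_\tau}$. By (1), either contributes at least $\lambda$.
\end{proof}

\begin{Def}
Let $f$ be a based map and $M$ a family. We write $M\spz f$ if there are $g_\nu\in M$ with $\tilde g_\nu\to\tilde f$ locally uniformly on $\PP^1\setminus\{0\}$. In this case we put
$$\delta(M)=\deg M-\deg f,\qquad e(M)=\df M-\sum_{p\neq0}\sum_ia_i\operatorname{ord}_p\tilde f^*E_i.$$
\end{Def}

The map $f$ will always be clear from the context. The number $e(M)$ is the part of the defect of $g_\nu$ which comes from points tending to $0$, so $e(M)\ge0$. By Hurwitz's theorem, $(P_{g_\nu},\Pi_{g_\nu})$ converges to a point
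$$z=(t^{r\delta(M)}P_f,\Pi_z)\in W(M),$$
where $\delta(M)\ge0$ and $\Pi_z$ has the same divisor as $\Pi_f$ away from $0$.

There are two basic examples. First, rescaling $t$ shows that $M\spz x$ for every family $M$, where $x$ denotes the constant map. Here $\delta(M)=\deg M$ and $e(M)=\df M$. Second, if $M\spz f$, then $M+L\spz f$ by Lemma~\ref{glue}, with
$$\delta(M+L)=\delta(M)+\deg L,\qquad e(M+L)=e(M)+\df L.$$

\begin{Lem}\label{freeze}
Let $M\spz f$.
\begin{enumerate}
\item If $z_\nu\in W(M)$ tends to $z$, then the main parts $g_\nu$ of $z_\nu$ satisfy $\tilde g_\nu\to\tilde f$ locally uniformly on $\PP^1\setminus\{0\}$.
\item Near $z$, the set of points with weight at least $v$ at $0$ has dimension at most $\dim M+e(M)-v$.
\end{enumerate}
\end{Lem}
\begin{proof}
Since $z$ has no nonzero base point, $g_\nu\to f$ away from $0$. It remains to consider the lifts near a point $p\neq0$ with $f(p)\in X_{sing}$. Choose local generators $h_0,\dots,h_l$ of $\mathfrak a$ at $f(p)$ such that $h_0\circ f$ has the least order at $p$. Write $z_\nu=(P_\nu,\Pi_\nu)$.

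On a small disc around $p$, the polynomial $\Pi_\nu$ divides every $h_j\circ g_\nu$. Indeed, this holds for points coming from $M$, and it passes to limits. By the maximum principle, the holomorphic functions $(h_j\circ g_\nu)/\Pi_\nu$ converge to $(h_j\circ f)/\Pi_z$. For $j=0$ the limit does not vanish at $p$. These functions are homogeneous coordinates of the lifts to the blow-up of $\mathfrak a$, so (1) follows.

By (1), main parts of points near $z$ have defect at least $\df M-e(M)$. If such a point has weight at least $v$ at $0$ and $k$ other base points, its main part has degree at most $\deg M-v-k\lambda$. Now (2) follows from \eqref{dimM} and \eqref{strata}.
\end{proof}

We use two closed subsets $Z$ of $W(M)$, each defined set-theoretically by $c$ equations.
\begin{itemize}
\item The \emph{ordinary cut} is $\{P(0)=0\}$, with $c=n+1$. It is defined by $n+1$ general linear forms in $P(0)$.
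\item The \emph{singular cut} is $\{P(0)=0,\ \Pi(0)=0\}$, with $c=s+2$. It is defined by $\Pi(0)$ and $s+1$ general linear forms in $P(0)$.
\end{itemize}
Let $M\spz f$ with $\delta(M)>0$. Then the ordinary cut contains $z$. The singular cut contains $z$ if $\Pi_z(0)=0$, and in particular if $e(M)>0$. A \emph{branch} means an irreducible component of the analytic germ at $z$.

\begin{Lem}\label{step}
Let $M\spz f$, let $W$ be a branch of $W(M)$, and let $Z$ be a cut containing $z$. Let $Y$ be a branch of $Z\cap W$, and suppose that its general point lies in $S(M',k)$. Put $u=\deg M-\deg M'$. Then $M'\spz f$, $u\ge(k+1)\lambda$, and
\begin{equation}\label{basic}
u-k+e(M')\le e(M)+c.
\end{equation}
\end{Lem}
\begin{proof}
The first two assertions follow from Lemmas~\ref{freeze}(1) and~\ref{weights}(1). The last one is the inequality $\dim M-c\le\dim Y\le\dim M'+k$.
\end{proof}

If $u>0$ is the degree of some family, let $d(u)$ be the least defect of a family of degree $u$. For $y\notin\Sigma$, let $\Lambda_u(y)$ be the union of the rational curves of degree $u$ through $y$. These curves are free on $\tX$, and those of defect $d$ depend on $u-d-2$ parameters. Hence
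\begin{equation}\label{locus}
\dim\Lambda_u(y)\le u-d(u)-1.
\end{equation}

\begin{Lem}\label{fewer}
Let $\xi\in W(M)$ have weight $u$ at $0$, with $0<u<2\lambda$. Suppose that its main part $g$ satisfies $g(0)\notin\Sigma$. Then near $\xi$ the ordinary cut can be defined by $u-d(u)$ equations. If $X$ is terminal, then near $\xi$ the singular cut can be defined by fewer than $u$ equations.
\end{Lem}
\begin{proof}
The fiber $\Gamma_\xi\subset X$ is closed and lies in $\Lambda_u(g(0))$ by Lemma~\ref{weights}(3). By \eqref{locus} there are $u-d(u)$ linear forms with no common zero on $\Gamma_\xi$. Near $\xi$, their vanishing at $P(0)$ forces $P(0)=0$.

If $X$ is terminal, a curve through $g(0)$ which meets $X_{sing}$ has positive defect, and meets $X_{sing}$ in a finite set. So $\Gamma_\xi\cap X_{sing}$ is empty or has dimension less than $u-2$. Use $\Pi(0)$ together with linear forms having no common zero on this set.
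\end{proof}

\section{Rational curves in the smooth locus}\label{smooth}
In this section we prove the following proposition.

\begin{Prop}\label{avoid}
Under Assumptions~\ref{assu}, the following hold.
\begin{enumerate}
\item There is a family of positive degree and defect zero.
\item For every based map $f$ there is a family $M\spz f$ with $e(M)=0$.
\item We have $a_i\ge\lambda-s-2$ for all $i$. In particular, $X$ is terminal.
\item $X_{reg}$ is simply connected.
\end{enumerate}
\end{Prop}

The main point is that a singular cut lowers the defect.

\begin{Lem}\label{lower}
In Lemma~\ref{step}, suppose that $Z$ is the singular cut. Then $e(M')<e(M)$ and $u\le2(e(M)+s+2)$.
\end{Lem}
\begin{proof}
Since $k\le u/\lambda\le u/2$, the bound on $u$ follows from \eqref{basic}. If $\lambda>s+2$, then $u-k>s+2$. If $u\ge2\lambda$, then $u-k\ge2\lambda-1>s+2$. In both cases \eqref{basic} gives $e(M')<e(M)$.

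We may therefore assume that $X$ is terminal, $\lambda>s+1$ and $u<2\lambda$, so that $k=0$. If $\dim Y<\dim M'$, then \eqref{basic} improves by one, and
$$e(M')\le e(M)+s+1-u<e(M).$$
Suppose that $\dim Y=\dim M'$. Then the main parts of points of $Y$ fill an open subset of $M'$. A very general $g\in M'$ has $g(0)\notin\Sigma$, because $g(\infty)\notin\Sigma$ and $M'$ is invariant under translations. Apply Lemma~\ref{fewer} at a very general point of $Y$. It gives $\dim M-\dim M'<u$, which means that $e(M')<e(M)$.
\end{proof}

\begin{Cor}\label{zero}
For every $e_0$ there is a $\delta_0$ with the following property. If $M\spz f$, $e(M)\le e_0$ and $\delta(M)>\delta_0$, then there is $M'\spz f$ with $e(M')=0$ and $\delta(M')>0$.
\end{Cor}
\begin{proof}
Apply Lemma~\ref{lower} as long as $e>0$. There are at most $re_0$ steps, and each lowers $\delta$ by at most $2(e_0+s+2)$.
\end{proof}

To start the process we use the genus zero case of a theorem of Jovinelly, Lehmann and Riedl.

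\begin{Thm}[{\cite[Theorem 1.7]{jlr2}}]\label{large}
Let $V$ be a smooth uniruled projective variety and $A$ a big and nef Cartier divisor on it. Let $a$ be the least real number such that $K_V+aA$ is pseudo-effective. Then infinitely many irreducible components of $\operatorname{Mor}(\PP^1,V)$ parametrize dominant families of curves $C$ and have dimension greater than $aA\cdot C$.
\end{Thm}

\begin{proof}[Proof of Proposition~\ref{avoid}]
(1) Apply Theorem~\ref{large} to $\tX$ and $A=-r\mu^*K_X$, for which $a=1/r$. A dominant component has dimension $-K_{\tX}\cdot C+n$. As $A$ is big, only finitely many dominant components have degree below any given bound. We obtain families $M$ of arbitrarily large degree with $\df M<n$. Now apply Corollary~\ref{zero} to $M\spz x$.

(2) Let $L$ be a family as in (1), and let $M_f$ be the family containing $f$. Adding copies of $L$ to $M_f\spz f$ makes $\delta$ arbitrarily large and does not change $e$. Apply Corollary~\ref{zero}.

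(3) Join $x$ to a point of $E_i$ by a very free curve, deform it, and translate $t$. This gives a based map $f$ such that $\tilde f$ meets $E_i$ transversally at $t=0$, at a smooth point of $E$. Then $M_f+L\spz f$ with $e=a_i$, $\delta>0$ and $\Pi_z(0)=0$. Inequality \eqref{basic} for the singular cut gives $\lambda\le a_i+s+2$. So if $\lambda>s+2$, all $a_i$ are positive. Otherwise $X$ is terminal by assumption.

(4) As $\tX$ is simply connected, $\pi_1(\tX\setminus E)$ is normally generated by small loops around the $E_i$. For $f$ as in (3), such a loop is the image under $\tilde f$ of the boundary of a small disc around $0$. By (2) there are maps $\tilde g_\nu$ which converge to $\tilde f$ on this boundary and have no defect inside the disc. All $a_j$ are positive, so $\tilde g_\nu$ maps the disc into $\tX\setminus E$. Hence the loop is trivial.
\end{proof}

\section{Degrees of rational curves}\label{connected}
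In this section we assume in addition that
\begin{equation}\label{range}
\lambda>\frac n2+\frac s4+1.
\end{equation}
In particular $n+2<2\lambda$. We use Grothendieck's connectedness theorem in the following form.

\begin{Thm}[{\cite[XIII, Th\'eor\`eme 2.1]{sga}}]\label{groth}
Let $W$ be an irreducible analytic germ, and let $Z\subset W$ be defined by $c$ equations. Then any two irreducible components of $Z$ are joined by a chain of components in which consecutive members meet in dimension at least $\dim W-c-1$.
\end{Thm}

\begin{Lem}\label{uniform}
Let $M\spz f$, let $W$ be a branch of $W(M)$, and let $Z$ be a cut containing $z$. Assume that $e(M)+c+1<2\lambda$.
\begin{enumerate}
\item There is a number $u=u(W,Z)\le e(M)+c$ such that the general point of every branch of $Z\cap W$ has weight $u$ at $0$ and no other base point. If a point of $Z\cap W$ near $z$ has weight less than $2\lambda$ at $0$, this weight is $u$.
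\item Let $L$ be a family of positive degree with $e(M)+\df L+c+1<2\lambda$. Let $W^+$ be a branch of $W(M+L)$ containing the points
\begin{equation}\label{product}
\bigl((t-q)^{r\deg L}P,\ (t-q)^{b}\Pi\bigr),\qquad (P,\Pi)\in W,\quad q\text{ near }0,
\end{equation}
where $b=\deg\Pi_g$ for $g\in L$. Let $Z^+$ be the cut of the same type as $Z$. Then $u(W^+,Z^+)=u(W,Z)$. If $\deg L<2\lambda$, this number equals $\deg L$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) In \eqref{basic}, $k\ge1$ would give $2\lambda-1\le e(M)+c$. So $k=0$ on every branch, and the general weight on it lies between $\lambda$ and $e(M)+c$.

Suppose that two branches have general weights $u_1<u_2$. On their intersection the weight at $0$ exceeds $u_1$. It is therefore at least $u_1+\lambda\ge2\lambda$, by Lemma~\ref{weights}(2). By Lemma~\ref{freeze}(2), the intersection has dimension at most
$$\dim M+e(M)-2\lambda<\dim M-c-1.$$
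So Theorem~\ref{groth} shows that all branches have the same general weight. The last assertion follows from Lemma~\ref{weights}(2).

(2) The points \eqref{product} lie in $W(M+L)$ by Lemma~\ref{glue}. They are parametrized by an irreducible germ, so $W^+$ exists. Part (1) applies to it. Take $(P,\Pi)$ general in a branch of $Z\cap W$ and $q\neq0$. This gives a point of $Z^+\cap W^+$ with weight $u(W,Z)<2\lambda$ at $0$, which proves the equality.

Next take $(P,\Pi)\in W$ near $z$ without base points. If $Z$ is the singular cut, then $\Pi$ has a root near $0$. Small translations of $t$ preserve the branch $W$, so in that case we may assume that $\Pi(0)=0$. With $q=0$ we get a point of $Z^+\cap W^+$ of weight $\deg L$ at $0$. The last assertion now follows from (1).
\end{proof}

\begin{Def}
A family $L$ is \emph{short} if $0<\deg L\le n+1$ and $\df L\le\max\{0,n-\lambda\}$.
\end{Def}

\begin{Lem}\label{short}
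Let $M\spz f$ with $\delta(M)>0$ and $e(M)=0$. Let $W$ be a branch of $W(M)$ and $Z$ the ordinary cut. Then $u=u(W,Z)$ is the degree of a short family.
\end{Lem}
\begin{proof}
By Lemma~\ref{uniform}(1), $u\le n+1$. By Proposition~\ref{avoid} and Lemma~\ref{glue} there is a family $L$ of defect zero with $\deg L>n+1$. Its members avoid $X_{sing}$. Let $W^+$ and $Z^+$ be as in Lemma~\ref{uniform}(2), and put $m=\dim W^+$.

Choose $g\in M$ such that $(P_g,\Pi_g)$ lies in $W$ near $z$ and $y=g(0)\notin\Sigma$. Put $\zeta=(t^{r\deg L}P_g,\Pi_g)\in W^+$. The closure of the graph of $[P(0)]$ in $W^+\times X$ has pure dimension $m$. It contains $(\zeta,y)$, as one sees by letting $q\to0$ in \eqref{product}. Its fiber over $y$ is an analytic subset of $W^+$ of dimension at least $m-n$ at $\zeta$. On this fiber $P(0)$ lies in a fixed line, so $P(0)=0$ is a single equation. We obtain an irreducible germ $Y\subset Z^+\cap W^+$ at $\zeta$ with
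$$\dim Y\ge m-n-1,\qquad Y\times\{y\}\subset\Gamma.$$

By Lemma~\ref{freeze}(2), a general $\xi\in Y$ has weight at most $n+1$ at $0$, so this weight is $u$. Let $g_\xi$ be its main part. By Lemma~\ref{weights}(3), $g_\xi(0)\in\Lambda_u(y)$. In particular there are families of degree $u$. It remains to bound $d=d(u)$.

Case I: $g_\xi(0)\notin\Sigma$ for some such $\xi$. By Lemma~\ref{fewer}, $Z^+\cap W^+$ has dimension at least $m-u+d$ at $\xi$. All its points have weight at least $u$ at $0$, so its dimension is at most $m-u$ by Lemma~\ref{freeze}(2). Hence $d=0$.

Case II: $g_\xi(0)\in\Sigma$ for all such $\xi$. Every irreducible component of the closure of $\Lambda_u(y)$ contains $y$, and so is not contained in $\Sigma$. By \eqref{locus} and Baire's theorem, the points $g_\xi(0)$ lie in a closed subset of $X$ of dimension at most $u-d-2$. Therefore the condition $(P/t^{ru})(0)=0$ is defined on $Y$ by $u-d-1$ equations. It holds at $\zeta$, since $\deg L>u$. Where it holds, the weight at $0$ is at least $u+\lambda$. Lemma~\ref{freeze}(2) gives
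$$(m-n-1)-(u-d-1)\le m-u-\lambda,$$
that is, $d\le n-\lambda$.
\end{proof}

Applying the lemma to $M\spz x$, with $M$ as in Proposition~\ref{avoid}(1), shows that short families exist. In particular $\lambda\le n+1$. If $L$ is short and $e\le n+1-\lambda$, then
\begin{equation}\label{room}
e+\df L+s+3<2\lambda.
\end{equation}
Indeed, if $\lambda\le n$, the left side is at most $2n+s+4-2\lambda$, and \eqref{range} applies. If $\lambda>n$, it is less than $s+4\le2n$.

\begin{Lem}\label{same}
All short families have the same degree $w$.
\end{Lem}
\begin{proof}
Suppose that some short family $M$ has positive defect. Take a branch $W$ for $M\spz x$, and let $Z$ be the singular cut. By \eqref{room} and Lemma~\ref{uniform}(2), every short family has degree $u(W,Z)$. If all short families have defect zero, argue in the same way with the ordinary cut, using $n+2<2\lambda$.
\end{proof}

\begin{Lem}\label{local}
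If $M\spz f$ and $e(M)\le n+1-\lambda$, then $\delta(M)\in w\ZZ$.
\end{Lem}
\begin{proof}
We use induction on $\delta(M)$, and may assume that $\delta(M)>0$. Choose a branch $W$ of $W(M)$. If $e(M)=0$, let $Z$ be the ordinary cut. Then $u(W,Z)=w$ by Lemma~\ref{short}. If $e(M)>0$, let $Z$ be the singular cut. Then $u(W,Z)=w$ by \eqref{room} and Lemma~\ref{uniform}(2).

In both cases, Lemmas~\ref{step} and~\ref{uniform}(1) give $M'\spz f$ with $\delta(M')=\delta(M)-w$. We have $e(M')\le n+1-\lambda$, by \eqref{basic} in the first case and by Lemma~\ref{lower} in the second. So the induction hypothesis applies to $M'$.
\end{proof}

\begin{Prop}\label{divisible}
Every rational curve on $\tX$ has degree in $w\ZZ$.
\end{Prop}
\begin{proof}
We first treat a based map $f$, by induction on $\df f\in\frac1r\ZZ_{\ge0}$. If $\df f=0$, apply Lemma~\ref{local} to $M_f\spz x$, where $M_f$ is the family containing $f$. Otherwise, translate $t$ so that $\tilde f(0)\in E$. Proposition~\ref{avoid}(2) gives $M\spz f$ with $e(M)=0$. Then $\df M<\df f$, so $\deg M\in w\ZZ$ by induction. Also $\deg M-\deg f\in w\ZZ$ by Lemma~\ref{local}. Hence $\deg f\in w\ZZ$.

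Every free rational curve deforms to a based map, so its degree lies in $w\ZZ$. Finally, any rational curve on $\tX$ is the handle of a comb with very free teeth which smooths to a free curve \cite[II.7.9, II.7.10]{ko}. Subtracting the degrees of the teeth gives the result.
\end{proof}

The last ingredient combines a theorem of Tian and Zong with the integral Hodge conjecture for one-cycles.

\begin{Thm}\label{hodge}
Let $V$ be a smooth projective rationally connected variety.
\begin{enumerate}
\item \textup{(\cite{tz})} Every curve on $V$ is rationally equivalent to an integral combination of rational curves.
\item \textup{(\cite{hw})} Every homomorphism $\Pic V\to\ZZ$ is given by intersection with an integral one-cycle.
\end{enumerate}
\end{Thm}

\begin{proof}[Proof of Theorem~\ref{frac}]
By Proposition~\ref{divisible} and Theorem~\ref{hodge}(1), the class $-\frac1w\mu^*K_X$ has integral intersection with every curve on $\tX$. The group $\Pic\tX$ is free of finite rank. So by Theorem~\ref{hodge}(2), this class is $\QQ$-linearly equivalent to a line bundle $\tilde H$.

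Every point of $X$ has a small contractible neighborhood $U$ such that $\mu^{-1}(U)$ is simply connected \cite{ta}. The restriction of $\tilde H$ to $\mu^{-1}(U)$ is torsion, hence trivial. Thus $\tilde H=\mu^*H$ for a Cartier divisor $H$, and $-K_X\sim_\QQ wH$. In particular $H$ is ample, and every curve on $X$ has degree at least $w$. A short family has degree $w$, so $\lambda=w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $0\le s\le n-2$, the hypothesis implies both $\lambda>s+2$ and \eqref{range}. So $X$ is terminal, $\lambda=w\le n+1$, and $-K_X\sim_\QQ\lambda H$ with $H$ Cartier.

Let $L$ be a short family. If $\df L>0$, then Proposition~\ref{avoid}(3) gives
$$\lambda-s-2\le\df L\le n-\lambda,$$
contrary to the hypothesis. Hence the members $C$ of $L$ are free rational curves in $X_{reg}$, and $H\cdot C=1$. It follows that $\lambda=-K_X\cdot C$ is an integer. The divisor $K_X+\lambda H$ defines a torsion line bundle on $X_{reg}$, which is trivial by Proposition~\ref{avoid}(4). Therefore $-K_X\sim\lambda H$, and $X$ is Gorenstein.
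\end{proof}

\section{Extremal rays}
\begin{proof}[Proof of Theorem~\ref{ray}]
The locus where $X$ is not log canonical is finite, so the contraction $\varphi:X\to T$ exists by \cite[Theorem 1.1]{fu}.

Case I: $\varphi$ is birational. If $X$ is log terminal, Theorem~\ref{length} gives $\ell(R)\le n$. Otherwise $X$ has isolated singularities. Let $h:V\to X$ be a relative minimal model as in the proof of Lemma~\ref{canonical}, with $K_V+B=h^*K_X$. The divisor $B$ is contracted to points. So a curve $C\subset V$ which is not contracted by $h$ satisfies $B\cdot C\ge0$, and hence $-h^*K_X\cdot C\le-K_V\cdot C$.

In particular, a curve lying over a curve in $R$ is $K_V$-negative. So there is a $K_V$-negative extremal ray over $T$, and its contraction is birational. By Theorem~\ref{length} it contains a rational curve $C$ with $0<-K_V\cdot C\le n$. Since $K_V$ is $h$-nef, $h(C)$ is a curve. It lies in $R$ and has degree at most $n$.

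Case II: $\varphi$ is of fiber type. A general fiber $F$ is a Fano variety with $K_F=K_X|_F$ and $\dim F_{sing}\le s$. All its curves lie in $R$, so $\lambda(F)\ge\ell(R)>2$, and therefore $\dim F\ge2$. Theorem~\ref{main} applies to $F$, with $\min\{s,\dim F-2\}$ in place of $s$. This gives (2), and also $\lambda(F)\le\dim F+1$.

If $\ell(R)>n$, we are in Case II with $F=X$ and $-K_X\sim(n+1)H$. Then $X\cong\PP^n$ by \cite[Theorem 3.1.6]{bs}.
\end{proof}

\begin{thebibliography}{CMSB02}
\bibitem[BS95]{bs} M. Beltrametti and A. Sommese, \emph{The adjunction theory of complex projective varieties}, de Gruyter, 1995.
\bibitem[BCHM10]{bchm} C. Birkar, P. Cascini, C. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).
\bibitem[Ch06]{ch} J.-C. Chen, \emph{Characterizing projective spaces for varieties with at most quotient singularities}, arXiv:math/0604522.
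\bibitem[CT05]{ct} J.-C. Chen and H.-H. Tseng, \emph{Note on characterization of projective spaces}, arXiv preprint, September 2005.
\bibitem[CMSB02]{cmsb} K. Cho, Y. Miyaoka and N. Shepherd-Barron, \emph{Characterizations of projective space and applications to complex symplectic manifolds}, Adv. Stud. Pure Math. 35 (2002).
\bibitem[DH17]{dh} T. Dedieu and A. H\"oring, \emph{Numerical characterisation of quadrics}, Algebr. Geom. 4 (2017).
\bibitem[FM99]{fm} M. Finkelberg and I. Mirkovi\'c, \emph{Semi-infinite flags I. Case of global curve $\PP^1$}, Amer. Math. Soc. Transl. Ser. 2, 194 (1999).
\bibitem[Fu11]{fu} O. Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. 47 (2011).
\bibitem[FJLR26]{fjlr} O. Fujino, E. Jovinelly, B. Lehmann and E. Riedl, \emph{A characterization of projective space via lengths of extremal rays}, arXiv:2602.22192.
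\bibitem[Gr68]{sga} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.
\bibitem[HW26]{hw} W. Hu and P. Wu, \emph{One-cycles on rationally connected varieties}, arXiv:2612.01264.
\bibitem[JLR25]{jlr1} E. Jovinelly, B. Lehmann and E. Riedl, \emph{Optimal bounds in Bend-and-Break}, arXiv:2509.08065.
\bibitem[JLR26]{jlr2} E. Jovinelly, B. Lehmann and E. Riedl, \emph{Finding large families of rational curves through Bend-and-Break}, arXiv:2608.27696.
\bibitem[Ka91]{ka} Y. Kawamata, \emph{On the length of an extremal rational curve}, Invent. Math. 105 (1991).
\bibitem[Ke02]{ke} S. Kebekus, \emph{Characterizing the projective space after Cho, Miyaoka, Mori and Shepherd-Barron}, in: Complex geometry (G\"ottingen, 2000), Springer, 2002.
\bibitem[Ko96]{ko} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.
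\bibitem[Mi04]{mi} Y. Miyaoka, \emph{Numerical characterisations of hyperquadrics}, Adv. Stud. Pure Math. 42 (2004).
\bibitem[Ta03]{ta} S. Takayama, \emph{Local simple connectedness of resolutions of log-terminal singularities}, Internat. J. Math. 14 (2003).
\bibitem[TZ14]{tz} Z. Tian and H. R. Zong, \emph{One-cycles on rationally connected varieties}, Compos. Math. 150 (2014).
\bibitem[Zh06]{zh} Q. Zhang, \emph{Rational connectedness of log $\QQ$-Fano varieties}, J. Reine Angew. Math. 590 (2006).
\end{thebibliography}
\end{document}
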